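\documentclass[12pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\ER}{\exists\mathbb R}
\DeclareMathOperator{\ucr}{cr}
\DeclareMathOperator{\gcr}{gcr}
\DeclareMathOperator{\scr}{scr}
\newcommand{\rcr}{\overline{\operatorname{cr}}}

\title{\bf On the geodesic crossing number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A drawing of a graph in a Riemannian surface is {\em geodesic} if its edges are geodesic arcs. The {\em geodesic crossing number} is the least number of crossings in such a drawing. It comes in two versions, according to whether the edges must be shortest paths. We prove that the shortest path version is $\ER$-hard on every closed Riemannian surface, and that both versions are $\ER$-complete on the round sphere. We also show that on the sphere the two versions can be arbitrarily far from each other, and from the usual and the rectilinear crossing numbers. These results answer questions from Schaefer's survey of crossing numbers.
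\end{abstract}

\section{Introduction}

Geodesic drawings go back to the early work on crossing numbers of Harary and Hill~\cite{HH} and Moon~\cite{Moon} on the sphere, and of Guy, Jenkyns and Schaer~\cite{GJS} on the torus. Schaefer's survey~\cite{survey} records several basic problems about them, concerning both their complexity and the role of shortest paths. These problems are the subject of this paper.

Let $S$ be a closed connected surface with a smooth Riemannian metric. A drawing of a graph $G$ in $S$ is {\em geodesic} if each edge is a simple geodesic arc. We write $\gcr_S(G)$ for the least number of crossings in a geodesic drawing of $G$, and $\scr_S(G)$ for the least number when each edge must be a shortest path. We omit the subscript when $S$ is the unit sphere. With $\ucr$ and $\rcr$ denoting the usual and the rectilinear crossing numbers, central projection of the plane onto a hemisphere gives
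\begin{equation}\label{eq:chain}
\ucr(G)\le \gcr(G)\le \scr(G)\le \rcr(G).
\end{equation}

Bienstock~\cite{Bi} reduced the stretchability of simple pseudoline arrangements to the rectilinear crossing number. By the work of Mn\"ev~\cite{Mn} and Shor~\cite{Sh}, both problems are complete for $\ER$, the class of problems that reduce to the existential theory of the reals (see~\cite{Ma,Sch}). Schaefer~\cite{survey} lists the complexity of the geodesic crossing number as open, and expects it to be $\ER$-hard. For shortest paths, we confirm this with no assumption on the metric.

\begin{thm}\label{thm:hard}
For every fixed closed Riemannian surface $S$, deciding whether $\scr_S(G)\le k$ is $\ER$-hard. If $S$ has constant curvature, then so is deciding whether $\gcr_S(G)\le k$. Both problems are $\ER$-complete on the round sphere, and the first is $\ER$-complete on the square flat torus.
\end{thm}

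In constant curvature there are local coordinates in which geodesics are straight. This has been used to transfer $\ER$-hardness to the hyperbolic plane~\cite{BBDJ}. By Beltrami's theorem, no other metric has such coordinates. Passing to a small scale is not enough either: geodesics become almost straight, but almost straight curves can form any arrangement. We get around this by adding pseudolines that force a margin larger than the deviation from straightness.

\begin{thm}\label{thm:arr}
Fix a closed Riemannian surface $S$. From a simple pseudoline arrangement $\A$ one can construct in polynomial time an arrangement $\CC$ of chords of a disk, such that $\CC$ can be formed by shortest paths in a topological disk in $S$ if and only if $\A$ is stretchable.
\end{thm}

In particular, no closed Riemannian surface realizes all arrangements of chords by shortest paths. By contrast, Goodman, Pollack, Wenger and Zamfirescu~\cite{GPWZ} constructed a topological plane that contains every pseudoline arrangement.

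Schaefer also asks whether it matters if the edges are geodesics or shortest paths. For embeddings, shortest paths were studied by Hubard, Kalu\v{z}a, de Mesmay and Tancer~\cite{HKMT}. They found a graph that embeds in the Klein bottle, but not with shortest paths of the square flat metric. For large genus, such a graph is now known to exist for every metric~\cite{BM}. The round sphere has no example of this kind, by F\'ary's theorem. Once crossings are present, the distinction matters there too. Bienstock and Dean~\cite{BD} proved that $\rcr$ is not bounded by any function of $\ucr$, and we show that each of the three steps in~\eqref{eq:chain} is already unbounded.

\begin{thm}\label{thm:sep}
For every integer $m$ there are graphs $G_1,G_2,G_3$ such that
\begin{enumerate}
\item[\rm(a)] $\ucr(G_1)\le 8$ and $\gcr(G_1)\ge m$;
\item[\rm(b)] $\gcr(G_2)\le 5$ and $\scr(G_2)\ge m$;
\item[\rm(c)] $\scr(G_3)\le 4$ and $\rcr(G_3)\ge m$.
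\end{enumerate}
\end{thm}

A further question in~\cite{survey} is whether optimal geodesic drawings may require edges that cross more than once. They may.

\begin{thm}\label{thm:twice}
There is a graph $G$ such that every geodesic drawing of $G$ in the sphere with $\gcr(G)$ crossings has two edges that cross twice.
\end{thm}

We prove Theorems~\ref{thm:hard} and~\ref{thm:arr} in Section~\ref{sec:hard}, and Theorems~\ref{thm:sep} and~\ref{thm:twice} in Section~\ref{sec:sep}. Section~\ref{sec:end} lists what remains open.

\subsection{Terminology and two observations}

Graphs are simple. In a drawing, no edge passes through a vertex, two edges have finitely many common points, and crossings are counted separately for each pair of edges.

An {\em arrangement} is a finite set of simple arcs, or {\em chords}, across a closed disk. The chords have distinct ends on the boundary, any two are disjoint or cross once, and no three have a common point. Up to homeomorphism, an arrangement is determined by the cyclic order of the ends and the order of the crossings along each chord. It is {\em stretchable} if it can be formed by straight chords of a convex disk. A simple pseudoline arrangement is an arrangement in which every two chords cross. It is stretchable exactly when there are straight segments that cross each other in the same orders.

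\begin{obs}\label{obs:strip}
Thicken the chords of an arrangement into narrow strips, possibly pinched to a point at one end. In each strip take an arc joining its two ends. If any two of these arcs meet at most once, then they meet each other in the same orders as the chords.
\end{obs}

Indeed, if strip $j$ crosses strip $i$, then arc $j$ has a subarc in their common quadrilateral that cuts strip $i$ in two. These cuts are disjoint, and arc $i$ must meet them one after another.

We shall often declare some edges of a graph $F$ {\em heavy} and the others {\em light}. A drawing is {\em clean} if no heavy edge is crossed. Following a standard device (see~\cite{BD,HLS}), we let $F[\mu,\lambda]$ be obtained by replacing each heavy edge by $\mu$ internally disjoint paths of length $\lambda\ge2$.

\begin{obs}\label{obs:heavy}
A drawing of $F[\mu,\lambda]$ with fewer than $\mu/2$ crossings contains a clean drawing of $F$. Conversely, take a clean drawing of $F$ whose light edges are geodesic. For all large $\lambda$ and all $\mu$, it yields a drawing of $F[\mu,\lambda]$ with the same light edges and the same crossings, in which all other edges are shortest paths.
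\end{obs}

For the first part, keep an uncrossed path for each heavy edge. For the second, make each heavy edge a chain of $\lambda$ short geodesic arcs, and obtain parallel copies by moving the division points slightly sideways.

\section{Complexity of the geodesic crossing number:\\ proof of Theorems~\ref{thm:hard} and~\ref{thm:arr}}\label{sec:hard}

We first find polar coordinates in which every geodesic is within a fixed additive error of a straight line (Section~\ref{sub:polar}). We then enlarge $\A$ to an arrangement $\B$ whose small geodesic realizations leave enough room to absorb this error (Section~\ref{sub:B}). A grid of copies of $\B$ forces one copy to be small (Section~\ref{sub:C}). Finally, we encode the result in a graph (Section~\ref{sub:G}).

\subsection{Geodesics in polar coordinates}\label{sub:polar}

In the Euclidean plane, a line that misses the origin has polar equation $1/r=a\cos\theta+b\sin\theta$. The following lemma provides a substitute for $1/r$. We will need the fact that the error does not grow as a geodesic approaches the origin or becomes almost radial.

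\begin{lem}\label{lem:polar}
There are constants $\rho,c>0$, depending only on $S$, with the following property. Let $(r,\theta)$ be geodesic polar coordinates on the ball of radius $\rho$ about a point $o$. There is a smooth function $w\ge4\pi c$ on the punctured ball, strictly decreasing in $r$, such that along every shortest path that lies in the ball but not in a diameter:
\begin{enumerate}
\item[\rm(i)] $\theta$ is strictly monotone and varies by less than $\pi$;
\item[\rm(ii)] regarding $w$ as a function of $\theta$, for each value $\theta_0$ there is a number $z_0$ such that
\[
\bigl|w(\theta_0+t)-w(\theta_0)\cos t-z_0\sin t\bigr|\le c|t|
\]
on the whole path.
\end{enumerate}
\end{lem}

\begin{proof}
Start with $\rho$ less than half the injectivity radius. A geodesic tangent to a ray is radial. Diameters are unique shortest paths, so a shortest path through two points on opposite rays is also radial. This gives (i).

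Write the metric as $dr^2+J^2d\theta^2$, with $J=rj$. The function $j(r,\theta)$ is smooth for $0\le r\le\rho$, and at $r=0$ we have $j=1$ and $j_r=0$. Hence $(j^{-2}-1)/r^2$ and $J_\theta/J^3=j_\theta/(r^2j^3)$ are smooth up to $r=0$, and so are
\[
b=-\int_0^r\frac{j^{-2}-1}{r^2}\,dr
\qquad\text{and}\qquad
e=\int_0^r\frac{J_\theta}{J^3}\,dr .
\]
Put $w=1/r+b$, so that $w_r=-1/J^2$.

Let primes denote derivatives with respect to $\theta$ along the path. The geodesic equation is
\[
r''=JJ_r+2\frac{J_r}{J}(r')^2+\frac{J_\theta}{J}r',
\qquad\text{or equivalently}\qquad
\Bigl(-\frac{r'}{J^2}\Bigr)'=-\frac{J_r}{J}+\frac{J_\theta}{J^3}r'.
\]
Setting $z=-r'/J^2-e$, we obtain
\[
w'=z+(e+b_\theta),\qquad z'=-w+(b-j_r/j-e_\theta).
\]
The terms in parentheses are bounded functions of $(r,\theta)$, uniformly in $o$ since $S$ is compact. Thus $\zeta=w+iz$ satisfies $|\zeta'+i\zeta|\le c$ for some constant $c>0$. Integration gives $|\zeta(\theta_0+t)-\zeta(\theta_0)\exp(-it)|\le c|t|$, and taking real parts proves (ii). Since $b$ is bounded, we can now decrease $\rho$ until $w\ge4\pi c$.
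\end{proof}

\subsection{Construction of the arrangement $\B$}\label{sub:B}

Let $\A$ have $n$ pseudolines. Draw it as a wiring diagram, consisting of the graphs of piecewise linear functions $g_1,\dots,g_n$ with $g_1(0)<\dots<g_n(0)$. We place all crossings and breakpoints in $-1<x<-1/2$, and use pairwise distinct slopes on each side of this interval. Take $1\gg\varepsilon\gg\delta\gg\eta>0$, and put $f_i(x)=x+4+\varepsilon g_i(x)$. The chords of $\B$ are the following $4n+3$ curves, cut off by a disk that contains all their crossings:
\begin{gather*}
R:\ x=0,\qquad L:\ y=-x,\qquad H:\ y=-1,\\
\ell_i^{\pm}:\ y=f_i(x)\pm\delta\,(x+\tfrac32),\\
p_i:\ y=f_i(0)+\eta\,(x+5),\qquad q_i:\ y=f_i(0)-\eta\,(x+5).
\end{gather*}
Their crossings occur in the following orders.
\begin{itemize}
\item Up $R$: $H$, $L$, and then $\ell_i^-,q_i,p_i,\ell_i^+$ for $i=1,\dots,n$.
\item Up $L$: $H$, $R$, the $\ell$'s, and then $q_1,p_1,\dots,q_n,p_n$.
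\item Rightwards on $H$: $p_n,\dots,p_1$, the $\ell$'s, $R$, $L$, $q_1,\dots,q_n$.
\item Rightwards on $p_i$: $H$, $q_1,\dots,q_i$, $L$, then the $\ell$'s and $R$, then $q_{i+1},\dots,q_n$.
\item Rightwards on $q_i$: $p_n,\dots,p_i$, $L$, then the $\ell$'s and $R$, then $p_{i-1},\dots,p_1$, $H$.
\item Rightwards on $\ell_i^{\pm}$: $H$, $L$, $\ell_i^{\mp}$, the other $\ell$'s as dictated by $\A$, and then the $p$'s, the $q$'s and $R$.
\end{itemize}
The orders within the groups are fixed by $\A$ and by the order along $R$. So $\B$ depends only on the combinatorics of the wiring diagram, and can be computed in polynomial time. If $\A$ is stretchable, we may take the $g_i$ linear, and then $\B$ is formed by straight lines.

Here is the idea. The point $L\cap R$ lies inside the triangle bounded by $p_i$, $q_i$ and $H$. If this triangle is small, then $p_i$ and $q_i$ separate at a definite rate in the coordinate $w$. They hold $\ell_i^-$ and $\ell_i^+$ far enough apart for a straight line to fit between them.

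\begin{prop}\label{pro:small}
If $\B$ is formed by shortest paths in a topological disk in $S$ of diameter less than $\rho$, then $\A$ is stretchable.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:polar} at $o=L\cap R$. The chords $L$ and $R$ lie in diameters. No other chord does, since it crosses $R$ away from $o$. Choose $\theta$ so that the halves of $L$ and $R$ not met by $H$ have $\theta=0$ and $\theta=\alpha$, respectively, where $0<\alpha<\pi$. Each of $\ell_i^\pm,p_i,q_i$ meets first $L$ and then $R$. By (i), $\theta$ increases along each of them, and takes the values $0$ and $\alpha$ at these two crossings.

Fix $i$, and let $X=p_i\cap H$ and $Y=q_i\cap H$. Measured along $p_i$ and $q_i$, their angles satisfy $-\pi<\theta_X<0$ and $\alpha<\theta_Y<\pi$. From $Y$ to $X$, the chord $H$ crosses the rays $\theta=\pi$ and $\theta=\pi+\alpha$, in this order. It therefore sweeps the angle $\theta_X+2\pi-\theta_Y$, and (i) gives
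\begin{equation}\label{eq:angle}
\theta_Y-\theta_X>\pi .
\end{equation}

The chords $p_i$ and $q_i$ cross at $\theta=-\beta$, for some $\beta>0$. Put $t=\theta+\beta$. By (ii), there are numbers $w_0,P,Q$ such that the values of $w$ on $p_i$ and $q_i$ are within $c|t|$ of
\[
w_0\cos t+P\sin t\qquad\text{and}\qquad w_0\cos t+Q\sin t,
\]
respectively. Let $\varphi=\theta_Y+\beta$, so that $\alpha+\beta<\varphi<\pi$. The chord $q_i$ has a point with $t=\varphi$, and by~\eqref{eq:angle} the chord $p_i$ has a point with $t=\varphi-\pi$. At both points $w\ge4\pi c$. Adding the two inequalities cancels $w_0$ and leaves
\[
(Q-P)\sin\varphi\ \ge\ 8\pi c-c\varphi-c(\pi-\varphi)=7\pi c .
\]
Since $(\sin t)/t$ decreases on $(0,\pi)$, we get $(Q-P)\sin t\ge7ct$ for $0\le t\le\varphi$. Taking $t=\alpha+\beta$, we see that on $R$ the value of $w$ at $q_i$ exceeds its value at $p_i$ by at least $5c\alpha$. Let $w^\pm(\theta)$ be the value of $w$ on $\ell_i^\pm$. The order of the crossings along $R$ now gives
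\begin{equation}\label{eq:gap}
w^-(\alpha)-w^+(\alpha)\ge5c\alpha .
\end{equation}

The chords $\ell_i^-$ and $\ell_i^+$ cross at $\theta=\gamma$, with $0<\gamma<\alpha$. Put $s=\theta-\gamma$, and let $\sigma^\pm$ be the approximations to $w^\pm$ that (ii) provides at $\gamma$. Then $\sigma^--\sigma^+=M\sin s$ for some $M$. By~\eqref{eq:gap}, $M\sin s\ge3cs$ holds at $s=\alpha-\gamma$, and hence for all $0\le s\le\alpha-\gamma$. The average $\sigma_i=(\sigma^-+\sigma^+)/2$ is thus at distance at least $3cs/2$ from each of $\sigma^\pm$, whereas $|w^\pm-\sigma^\pm|\le cs$. It follows that
\[
w^+(\theta)<\sigma_i(\theta)<w^-(\theta)\qquad(\gamma<\theta\le\alpha).
\]

So the arc $w=\sigma_i(\theta)$ runs from the apex to the base of the triangle bounded by $\ell_i^-$, $\ell_i^+$ and $R$. These $n$ triangles form a thickening of $\A$. The map $(r,\theta)\mapsto w^{-1}(\cos\theta,\sin\theta)$ embeds the punctured ball in the plane. It sends our $n$ arcs to straight segments, since each $\sigma_i$ is a linear combination of $\cos\theta$ and $\sin\theta$. The segments lie on distinct lines, because they cross the ray $\theta=\alpha$ at distinct points. By Observation~\ref{obs:strip}, they realize $\A$.
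\end{proof}

\subsection{Forcing a small copy: proof of Theorem~\ref{thm:arr}}\label{sub:C}

Let $D$ be an upper bound on the length of a shortest path in $S$. Choose $0<d<\rho/2$ so that every ball of radius $d$ is a disk with less than half the area of $S$. Then fix an integer $N\ge2$ with $(N^2-2)d>(4N+4)D$.

Take the lines $x=0,\dots,N$ and $y=0,\dots,N$, which bound $N^2$ {\em squares}. Add one line through each square, with no three lines concurrent, and cut everything off by a large disk. Replace each added line by a narrow bundle of $4n+3$ chords. These form a copy of $\B$ in a small window, inside the corresponding square and away from the other lines, and are pairwise disjoint elsewhere. Here $\B$ is inserted from left to right, with the bottom of $R$ counted as its left end. Call the resulting arrangement $\CC$.

If $\A$ is stretchable, then so is $\CC$. To see this, shear the straight copy of $\B$ slightly so that $R$ has positive slope, apply $(x,y)\mapsto(\tau x,\tau^2y)$ for a small $\tau>0$, and move a copy of the result onto each added line.

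We need the converse in a slightly stronger form than Theorem~\ref{thm:arr} requires.

\begin{prop}\label{pro:grid}
Let $\Omega\subset S$ be an open disk. Suppose that shortest paths of $S$ contained in $\Omega$ form $\CC$ in a closed disk of the sphere $\Omega\cup\{\infty\}$. Then $\A$ is stretchable. If $S$ has constant curvature, the same holds for arbitrary simple geodesic arcs.
\end{prop}

\begin{proof}
The perimeters of the squares add up to at most $(4N+4)D$, so at least three squares have perimeter less than $d$. Two of them do not contain $\infty$, and so are disks in $S$ with disjoint interiors. The boundary of each lies in a ball of radius $d$. It therefore separates $S$ into a disk inside that ball and a part with more than half the area. At most one of the two squares is the larger part. The other has diameter less than $\rho$, and Proposition~\ref{pro:small} applies to its window.

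In constant positive curvature, simple geodesic arcs have bounded length, and those lying in a small ball are shortest paths. The same proof applies, with $D$ chosen as this bound. In constant nonpositive curvature, lift a window that avoids $\infty$ to the universal cover. This is the Euclidean plane, or the hyperbolic plane in the Klein model. In either case the chords $\ell_i^+$ become straight segments that realize $\A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arr}]
Since $N$ is a constant, $\CC$ is constructed in polynomial time. Proposition~\ref{pro:grid} gives one direction. For the other, place a straight realization of $\CC$ in normal coordinates at a point of $S$, shrink it, and replace its chords by shortest paths. After rescaling, these paths converge in $C^1$ to the straight chords. So at a small enough scale they form $\CC$.
\end{proof}

\subsection{From arrangements to graphs: proof of Theorem~\ref{thm:hard}}\label{sub:G}

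We confine each chord between two paths, as in Bienstock's reduction~\cite{Bi}. We use the version of this gadget given by Hern\'andez-V\'elez, Lea\~nos and Salazar~\cite{HLS}.

Turn each chord of $\CC$ into a {\em red} edge, and flank it by two nearby {\em blue} chords. Put a vertex at every end of a chord, and at every crossing of two blue chords. The red and blue edges are light. Join the ends in cyclic order by a heavy cycle $Z$, and add a hub with heavy spokes to make $Z$ the rim of a wheel. Finally, add as a separate component the graph $T$ of a fixed simplicial triangulation of $S$, with all edges heavy. Call the resulting graph $F$, and let $k$ be five times the number of crossings of $\CC$.

\begin{prop}\label{pro:force}
In every clean drawing of $F$ in $S$ with at most $k$ crossings, the red edges lie in an open disk $\Omega$ and form $\CC$ in a closed disk of $\Omega\cup\{\infty\}$.
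\end{prop}

\begin{proof}
The embedded graph $T$ has at most $2|E(T)|/3$ faces. Their Euler characteristics add up to $\chi(S)-|V(T)|+|E(T)|=2|E(T)|/3$. Hence every face is an open disk. The other component of $F$ lies in one of them, say $\Omega$.

In the sphere $\Omega\cup\{\infty\}$, the faces of the wheel are its triangles and one disk bounded by $Z$. The ends of a red edge or of a blue path are not consecutive on $Z$, so all of these lie in that disk.

If two chords of $\CC$ cross, then their ends alternate on $Z$. Hence their red edges cross each other, and each crosses both blue paths of the other. The blue paths are edge-disjoint, so this accounts for $k$ distinct crossings, and there are no others.

Thus blue paths meet only at their prescribed vertices, where they must cross because their ends alternate. They therefore bound a thickening of $\CC$. Each red edge stays in its own strip, and any two red edges cross at most once. Observation~\ref{obs:strip} completes the proof.
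\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Fix $\lambda\ge3$ such that $T$ embeds in $S$ with each edge a chain of $\lambda$ short geodesic arcs, and let $G=F[2k+1,\lambda]$. The metric enters the construction only through the constants $N$ and $\lambda$. So $(G,k)$ is computed from $\A$ in polynomial time.

If $\scr_S(G)\le k$, then $\A$ is stretchable, by Observation~\ref{obs:heavy} and Propositions~\ref{pro:force} and~\ref{pro:grid}. In constant curvature the same follows from $\gcr_S(G)\le k$.

Now suppose that $\A$, and hence $\CC$, is stretchable. Draw the red and blue chords straight, with $Z$ a convex polygon. Put the hub high above $Z$, and join it directly to the vertices that it sees. Route the remaining spokes side by side, through a point far below $Z$ and then a point far to its right. Every spoke then has at most three segments. This gives a rectilinear drawing, with $k$ crossings, of the component of $G$ that contains the red edges. Shrink it into a face of the other component, as in the proof of Theorem~\ref{thm:arr}. We obtain $\gcr_S(G)\le\scr_S(G)\le k$, which proves hardness.

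It remains to prove membership in $\ER$. On the sphere, describe each vertex by a unit vector. Describe each edge by a unit vector orthogonal to its ends, about which the edge runs counterclockwise from its first end to its second. On the square torus, describe each vertex by a point of $[0,1)^2$ and each edge by a displacement in $[-1/2,1/2]^2$. For each pair of edges, add a variable with value $0$, $1$ or $2$ that equals their number of crossings. Each condition on a vertex, an edge, or a pair of these is one of finitely many first-order statements about a bounded number of reals. By quantifier elimination, it is equivalent to a fixed quantifier-free formula. We take the conjunction of these formulas, and require the crossing variables to add up to at most $k$.
\end{proof}

\section{Separating $\ucr$, $\gcr$, $\scr$ and $\rcr$:\\ proof of Theorems~\ref{thm:sep} and~\ref{thm:twice}}\label{sec:sep}

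The graphs in this section are built from a configuration that Thomassen~\cite{Th} and Bienstock and Dean~\cite{BD} used as an obstacle to rectilinear drawings, and that appears in~\cite{HLS} as an obstacle to pseudolinear ones. On the sphere it is not an obstacle by itself, and we use the following fact instead.

A {\em lens} with {\em poles} $u,v$ is a closed disk in the sphere bounded by two geodesic polygonal paths from $u$ to $v$. We require that each path has at least one corner, and that the interior angle at every corner other than $u$ and $v$ is less than $\pi$.

\begin{prop}[An obstacle on the sphere]\label{pro:lens}
Two lenses with the same poles cannot have disjoint interiors.
\end{prop}

\begin{proof}
Let $\gamma$ be shortest among the paths from $u$ to $v$ within a lens. The lens is locally convex away from its poles, so $\gamma$ is a geodesic and passes through no corner. If $\gamma$ were tangent to a side, even at a pole, it would follow that side into a corner. Hence $\gamma$ lies in the interior apart from its ends, and is tangent to no side.

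A great circle arc longer than $\pi$ can be shortened by a small variation, so $\gamma$ has length at most $\pi$. Suppose that its length is $\pi$. Then the set of meridians from $u$ to $v=-u$ that lie in the lens is nonempty and closed. By the previous paragraph it is also open, so the lens is the whole sphere, a contradiction. Thus $\gamma$ is the unique minor arc from $u$ to $v$, and this arc passes through the interior of every lens with these poles.
\end{proof}

A {\em bead} is a heavy wheel with rim $u\,p\,q\,v\,q'p'$, together with the light edges $uq,vp,uq',vp'$. Its {\em poles} are $u$ and $v$, and its {\em sides} are the two paths between them on the rim. Let $F_h$ consist of $h\ge2$ beads that share their poles and are otherwise disjoint.

Consider a clean drawing of $F_h$ with geodesic light edges. No triangle of a wheel contains both poles. So the faces of the heavy subgraph are these triangles and $h$ {\em gaps}, each bounded by sides of two different beads. Each light edge lies in the gap along its own side. Two geodesic edges cross at most twice. Hence two edges in a gap with four distinct ends cross exactly once if their ends alternate, and zero or two times otherwise.

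In particular, $uq$ and $vp$ cross at a single point $x$. Call a gap {\em plain} if its only crossings are the two of this kind, say $x$ and $\bar x$. In a plain gap, the paths $uxv$ and $u\bar xv$ bound a lens, because the continuations of the four edges beyond $x$ and $\bar x$ lie outside the region between these paths. By Proposition~\ref{pro:lens}, {\em at most one gap is plain}.

To describe drawings, we use the longitude $t$ and the tangent $y$ of the latitude. Every curve $y=a\cos t+b\sin t$ is then a great circle. The poles of a bead will be on the equator, with $u$ at $t=0$ and $v$ at $t=3\pi/2$.

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Two distinct edges of length at most $\pi$ have at most one common point. So a gap whose edges all have length at most $\pi$ is plain. In each part we give a graph with heavy edges. The required graph is obtained from it by Observation~\ref{obs:heavy}, with $\mu=2m$ (we may assume $m\ge1$) and $\lambda$ large.

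\smallskip
(a) Take $F_4$, which has a clean topological drawing with $8$ crossings. In a clean drawing with geodesic light edges, a light edge longer than $\pi$ has $-u$ or $-v$ in its interior. So at most two gaps fail to be plain. At most one gap is plain and there are four, so no such drawing exists.

\smallskip
(b) Take $F_2$. In a clean drawing whose light edges are shortest paths, both gaps would be plain, which is impossible. For a geodesic drawing, draw the light edges of the first bead as follows:
\[
\begin{array}{lll@{\qquad}lll}
uq: & y=-\sin t, & 0\le t\le\frac{11\pi}8; &
vp: & y=-\cos t, & \frac{9\pi}8\le t\le\frac{3\pi}2;\\[4pt]
uq': & y=-\sin t, & \frac{13\pi}8\le t\le2\pi; &
vp': & y=\cos t, & \frac{3\pi}2\le t\le\frac{15\pi}8.
\end{array}
\]
Reflect them in the equator for the second bead. There are two crossings at $t=5\pi/4$, two at $t=7\pi/4$, and one at $-u$. The vertices $u,p,q,v,q',p'$ occur in this order on the upper envelope of the eight edges. So the rim of the first wheel can be drawn above the light edges, with its hub at the north pole. The second wheel is its reflection. The drawing is clean and has $5$ crossings.

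\smallskip
(c) Take two disjoint beads, with poles $u_1,v_1$ and $u_2,v_2$, and add the heavy edges $u_1u_2$ and $v_1v_2$. In a clean drawing the heavy subgraph has two faces other than triangles. Each is incident with one side of each bead, and contains the light edges of those sides.

Suppose that the drawing is in the plane and the light edges are straight. They then cross only when their ends alternate. The poles and the two crossings of each bead are the corners of a simple quadrilateral. On the side of this quadrilateral that contains the wheel, the angles at both crossings exceed $\pi$. These two regions, one for each bead, are disjoint, so one of them is bounded. This is impossible, since the angles of a bounded quadrilateral add up to $2\pi$.

On the sphere, draw $uq$ as $y=\varepsilon\sin t$ for $0\le t\le7\pi/8$, and $vp$ as $y=-\varepsilon\cos t$ for $5\pi/8\le t\le3\pi/2$. Reflect these in the equator to get $uq'$ and $vp'$. All four edges are shortest paths. The vertices $u,p,q,v$ occur in this order on the lower envelope of the northern edges. So the wheel can be drawn between the northern and the southern edges.

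The bead now occupies a disk with $u$ and $v$ on its boundary, arbitrarily close to a great circle arc of length $3\pi/2$. Two such arcs can be disjoint: take great circles that meet at $\pm z$, and let one arc omit $z$ and the other $-z$. Draw one bead along each, and draw $u_1u_2$ and $v_1v_2$ in the remaining annulus. The drawing is clean and has $4$ crossings.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twice}]
Modify $F_2$ by enlarging both wheels, so that each of the four sides has the form $u\,p\,q_1q_2\,r_2r_1\,s\,v$ and carries the light edges $uq_1,uq_2,ps,vr_1,vr_2$. Call this graph $F^*$.

We first draw it with $18$ crossings. For a side of the first bead over $0\le t\le3\pi/2$, take
\[
\begin{array}{lll}
uq_1: & y=2\sin t, & 0\le t\le\pi/8;\\
uq_2: & y=\sin t, & 0\le t\le3\pi/16;\\
ps: & y=\sin(\pi/4-t), & \pi/32\le t\le3\pi/2-\pi/32.
\end{array}
\]
Obtain $vr_i$ from $uq_i$ by the reflection $t\mapsto3\pi/2-t$. For the other side, over $3\pi/2\le t\le2\pi$, reflect the edges at $u$ and at $v$ in the meridians of $u$ and of $v$, respectively. Draw its edge $ps$ as $y=\frac13\cos(t-7\pi/4)$ for $3\pi/2+\pi/32\le t\le2\pi-\pi/32$. The second bead is the reflection of the first in the equator.

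The rim vertices of the first bead occur in the correct order on the upper envelope, so the wheels can be added as in part (b) above. Each side has four crossings. The only other crossings are those of the two long edges $ps$, at $t=\pi/4$ and $t=5\pi/4$. Hence $G=F^*[37,\lambda]$ has $\gcr(G)\le18$ when $\lambda$ is large.

Now suppose that $G$ has a geodesic drawing with at most $18$ crossings in which no two edges cross twice. It contains a clean drawing of $F^*$, and as before each light edge lies in the gap along its own side. The pairs with alternating ends account for $16$ crossings. So there are at most two further crossings, and they are between edges with a common end.

In each gap there are four ways to choose one edge at $u$ from each side. Some choice therefore gives two edges that do not cross, and the same holds at $v$. Together with the two edges $ps$, the chosen edges have only their four forced crossings. Following $uq_i$, $ps$ and $r_jv$ on each side, we obtain two paths from $u$ to $v$. They bound a lens, since at each corner the continuations of both edges lie outside the region between the paths. Thus both gaps contain a lens with poles $u,v$, contrary to Proposition~\ref{pro:lens}.
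\end{proof}

\section{Concluding remarks}\label{sec:end}

Theorem~\ref{thm:hard} does not cover $\gcr_S$ for metrics of nonconstant curvature. The only step that fails is the bound on the total perimeter in Proposition~\ref{pro:grid}: if simple geodesics can be arbitrarily long, then all the squares may be long and thin. We do not know whether $\gcr_S$ is $\ER$-hard for every metric. Membership in $\ER$ is a separate matter, since it calls for an effective description of the geodesics.

Our proof of Theorem~\ref{thm:sep} uses the fact that, on the round sphere, a geodesic longer than $\pi$ can be shortened locally. Other surfaces may have many disjoint lenses with the same poles. Still, we do not expect any closed surface to escape the phenomenon found by Bienstock and Dean.

\begin{conj}
For every closed Riemannian surface $S$ there is a constant $k$ such that $\scr_S$ is unbounded on the graphs that can be drawn in $S$ with at most $k$ crossings.
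\end{conj}

\end{document}
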